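# The signs of a random walk determine its law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the law of the sequence of signs of a real random walk determines the step distribution up to scale, provided the step takes both signs and has a mean in [−∞, +∞]. Among even densities, and among densities with a regular tail, no moment condition is needed. For centred lattice walks, and for even densities with a finite first moment, a single sign sequence almost surely suffices. We also prove that the quasi-shuffle relations are the only universal polynomial identities among sign probabilities, and that iterated sign integrals produce every real Lie idempotent of the descent algebras.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$, where the steps are independent copies of a real variable $X$. The *sign law* of the walk is the law of $(\operatorname{sgn}S_n)_{n\ge1}$ on $\{-,0,+\}^{\mathbb N}$. It is unchanged by a *dilation* $X\mapsto cX$, $c>0$. A step law is *two-sided* if it charges both open half-lines.

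### Previous results

Sparre Andersen [SA] showed that many statistics of the signs forget the step law. For example, all even densities give the same law for the first positive time and for the number of positive sums up to time $n$.

Écalle used the probabilities of all sign patterns as the weights of his *averages induced by diffusion* in real resummation [EM]. Menous, Novelli and Thibon [MNT] explained their algebraic structure. For a density $f$ and a composition $J=(j_1,\dots,j_r)$, put
$$p_J(f)=\mathbb P(S_{j_1}>0,\ S_{j_1+j_2}>0,\ \dots,\ S_{j_1+\dots+j_r}>0).$$
They proved that
$$\Gamma(f)=\sum_J(-1)^r\,p_J(f)\,\mathbf S_{j_1}\cdots\mathbf S_{j_r}$$
is grouplike in the Hopf algebra $\mathbf{Sym}=\mathbb R\langle\mathbf S_1,\mathbf S_2,\dots\rangle$ of noncommutative symmetric functions. Equivalently, the numbers $(-1)^rp_J$ satisfy the quasi-shuffle relations. From two-sided exponential densities they obtained a new family of Lie idempotents.

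This raises two basic questions: what are the fibres of the construction, and how large is its image?

The strongest general uniqueness theorem I know of in this direction is due to Kwaśnicki. It answers a question of Chaumont and Doney [CD], inspired by a conjecture of Vigon.

**Theorem K** ([K], reflected). *If two probability laws charge $(-\infty,0)$, and their $n$-th convolution powers agree on $(-\infty,0)$ for every $n\ge1$, then they are equal.*

That theorem uses the actual positions of the walk on a half-line. Larsen [L] showed that most finitely supported centred walks on $\mathbb Z$ are determined, up to the obvious equivalences, by their return probabilities. I know of no earlier result recovering a general step law from signs.

### New results

**Theorem 1.** *Let $\mu_1$ be a two-sided law with $\mathbb EX^+<\infty$ or $\mathbb EX^-<\infty$. Every probability law $\mu_2$ on $\mathbb R$ with the same sign law is a dilate of $\mu_1$.*

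Nothing is assumed about $\mu_2$, and $\mu_1$ may be lattice or singular. The next theorem allows both one-sided means to be infinite.

**Theorem 2.** *Two two-sided probability densities $f_1,f_2$ with the same sign law are dilates of each other in each of the following cases:*

*(a) both are even;*

*(b) on some half-line $(A,\infty)$, both are nonincreasing and bounded below by $e^{-Cx}$ for some $C$.*

Even densities give Écalle's realness-preserving averages. By (a), such an average determines its even density up to dilation.

Say that an observation *almost surely determines* the law within a class if one fixed map of the observation returns the law almost surely, for every law in the class.

**Theorem 3.** *Consider two-sided laws with $\mathbb E|X|<\infty$ and $\mathbb EX=0$.*

*(a) Among laws carried by a lattice $c\mathbb Z$, one sign sequence almost surely determines the law up to dilation.*

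*(b) Among laws with a density, one sign sequence together with the number $\mathbb P(X>0)$ almost surely determines the law up to dilation. This number cannot be omitted.*

For even densities the number is $1/2$, so the sequence alone suffices.

For the image, let $\mathcal G_N$ be the nilpotent Lie group of grouplike series modulo terms of degree greater than $N$. The integrals defining $p_J(f)$ make sense for every real $f\in L^1$.

**Theorem 4.** *For every $N$, the map $\Gamma$ sends the real step functions of integral $1$ onto $\mathcal G_N$. The image of the nonnegative ones has nonempty interior. Consequently:*

*(a) every polynomial identity among the $p_J$ that holds for all probability densities follows from the quasi-shuffle relations;*

*(b) every real Lie idempotent of the descent algebra of $\mathfrak S_N$ is the degree-$N$ component of $\Gamma(f)$ for some real step function $f$.*

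### Method

Two walks with the same sign law generate a Banach algebra of pairs of measures, in which the two members of each pair have equal mass. We show that, after a dilation and possibly an enlargement, this algebra contains a pair $h$ together with its derivative $Dh$. With a finite mean, this comes from the renewal theorem. Without one, it comes from the Perron eigenvector of the alternating pattern $+-+-\cdots$.

For a suitable $h$, the quotient $\lambda h/(Dh+\lambda h)$ also belongs to the algebra. It is the exponential law of rate $\lambda$ in both coordinates, so it lets us compare Laplace transforms. Theorem K then finishes the proof.

## 2. Matchings

Let $M$ be the Banach algebra of finite real measures on $\mathbb R$. **Products of measures or densities always mean convolution**, and $1=\delta_0$. Put $W=\mathbb R1\oplus L^1(\mathbb R)$. We use the following notation.

- $I(a)=a(\mathbb R)$ is the mass of $a$, and $\check a$ is its reflection.
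- $\hat a(s)=\int e^{-sx}a(dx)$, for $s$ on the imaginary axis.
- $e_\lambda$ is the exponential law of rate $\lambda$, so $\hat e_\lambda(s)=\lambda/(s+\lambda)$.
- $P_-,P_0,P_+$ are the restrictions to $(-\infty,0)$, $\{0\}$, $(0,\infty)$.
- $Q_\pm a=P_\pm a-I(P_\pm a)1$, and $Q_0a=I(a)1$.
- $D$ is the distributional derivative on $\mathbb R$.

Operations on pairs $a=(a_1,a_2)\in M^2$ are coordinatewise.

The functions $F$ with $F(\pm\infty)=0$ and $DF\in W$ form a space stable under $P_\pm$ and under convolution by $a\in W$. On this space,
$$D(aF)=a\,DF,\qquad D(P_\pm F)=Q_\pm DF. \tag{1}$$
The second identity accounts for the jump that truncation creates at $0$.

Our first lemma is a three-valued form of the Rota–Baxter argument of [B, MNT].

**Lemma 5.** *Let $\mathcal A=\mathcal A_-\oplus\mathcal A_0\oplus\mathcal A_+$ be a commutative algebra with $1\in\mathcal A_0$, $\mathcal A_\alpha\mathcal A_\alpha\subset\mathcal A_\alpha$ and $\mathcal A_0\mathcal A_\alpha\subset\mathcal A_\alpha$. Let $\Pi_\alpha$ be the projections. For $\mu\in\mathcal A$ and words $\varepsilon$ in $\{-,0,+\}$, define*
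$$\mu[\emptyset]=1,\qquad \mu[\varepsilon\alpha]=\Pi_\alpha(\mu\,\mu[\varepsilon]).$$
*The span of the $\mu[\varepsilon]$ is a subalgebra that contains $\mu$ and is stable under the projections. Products $\mu[\varepsilon]\mu[\eta]$ expand with coefficients independent of $\mathcal A$ and $\mu$.*

*Proof.* Only the assertion about products needs proof. Write $a_\alpha=\Pi_\alpha a$. We claim that each $\Pi_\gamma(a_\alpha b_\beta)$ is a universal combination of terms $\Pi_\gamma(a_\delta b)$ and $\Pi_\gamma(ab_\delta)$.

For $\gamma=0$, it vanishes unless $\beta=-\alpha$, and then it equals $\Pi_0(a_\alpha b)$.

For $\gamma=+$, it vanishes unless $\alpha=+$ or $\beta=+$. Hence $\Pi_+(a_\alpha b_+)=\Pi_+(a_\alpha b)$ for $\alpha\ne+$, and symmetrically in $a,b$. Finally,
$$\Pi_+(a_+b_+)=\Pi_+(a_+b-ab_0-ab_-).$$
The case $\gamma=-$ is the same.

Apply the claim to $a=\mu\,\mu[\varepsilon]$ and $b=\mu\,\mu[\eta]$, and induct on the total length of the two words. ∎

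The lemma applies to $M$ and to $M^2$, with either the projections $P_\alpha$ or the projections $Q_\alpha$. The range of $Q_\pm$ is the algebra of mass-zero measures on a closed half-line.

**Definition.** A *matching* is a closed unital subalgebra $B\subset M^2$, stable under $P_-,P_0,P_+$, such that $I(a_1)=I(a_2)$ for all $a\in B$.

For a probability law and the projections $P_\alpha$, the mass of $\mu[\varepsilon]$ is the probability of the sign pattern $\varepsilon$. So if $\mu=(\mu_1,\mu_2)$ is a pair with equal sign laws, the closed span $B_\mu$ of the $\mu[\varepsilon]$ is a matching.

Matchings are stable under $Q_\pm$. Dilating one coordinate of a matching gives another matching.

**Lemma 6.** *Let $w^{(n)}$ be pairs of probability laws in a matching $B$. Suppose that for each $i=1,2$, either $w^{(n)}_i\to w_i$ in norm, or $w_i^{(n)}$ converges weakly to an atomless probability law $w_i$. Then some matching contains $B$ and $w$.*

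*Proof.* Consider an expression built from elements of $B$ and $k$ occurrences of $w$, using products and the projections $P_\alpha$. It suffices to show that its two masses agree, since the closed span of these expressions is then a matching. The masses agree when $w$ is replaced by $w^{(n)}$, so we only need to pass to the limit.

This is immediate under norm convergence. Otherwise, write the mass as the integral, against a product measure, of an indicator prescribing the signs of certain sums of variables. Fix the variables attached to elements of $B$. In the other $k$ variables, the indicator is locally constant outside finitely many affine hyperplanes. These are $w_i^{\otimes k}$-null, so the inner integrals converge. Bounded convergence finishes the proof. ∎

**Lemma 7.** *Let $k\in M^2$, with each $k_i$ either in $W$ or carried by $\mathbb Z$. Suppose that the closure of the range of each $\hat k_i$ misses $(-\infty,0]$. Then $k$ is invertible in the closed unital algebra that it generates.*

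*Proof.* By Wiener's lemma, $k+t$ is invertible in $M^2$ for every $t\ge0$. The set of $t\ge0$ for which the inverse lies in the subalgebra is closed, by continuity. By Neumann series it is open and contains all large $t$. So it contains $0$. ∎

We will repeatedly use the fact that a product of two numbers with positive real parts is not in $(-\infty,0]$.

**Proposition 8.** *Let a matching $B$ contain a pair $\mu$ of two-sided laws, a pair $h\in(L^1)^2$, and its derivative $Dh\in W^2$. Suppose that for $i=1,2$:*

- *$I(h_i)>0$ and $Dh_i(\{0\})>0$;*
- *for each imaginary $s\neq0$, either $\operatorname{Re}\hat h_i(s)>0$ or $\operatorname{Re}\big(s\hat h_i(s)\big)>0$.*

*Then $\mu_1=\mu_2$.*

*Proof.* For $\lambda>0$ put $k=Dh+\lambda h\in B$. For $s\ne0$,
$$\hat k_i(s)=(s+\lambda)\,\hat h_i(s)=(1+\lambda/s)\,s\hat h_i(s)\notin(-\infty,0].$$
The value of $\hat k_i$ at $0$ and its limit at infinity are positive. By Lemma 7, $B$ contains
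$$\lambda hk^{-1}=(e_\lambda,e_\lambda).$$
Therefore
$$I\big(P_+(e_\lambda\,P_-(\mu_i^n))\big)=\int_{(-\infty,0)}e^{\lambda x}\,\mu_i^n(dx)$$
is independent of $i$, for all $\lambda>0$ and $n\ge1$. By uniqueness of Laplace transforms, $\mu_1^n$ and $\mu_2^n$ agree on $(-\infty,0)$. Apply Theorem K. ∎

## 3. Proof of Theorem 1

We use the renewal theorem in the following form ([F, Ch. XI], [A, Ch. VII]). Let $U>0$ have mean $m$, and let $G$ be the closed group generated by its support. The *overshoot* at level $t$ is the first partial sum of independent copies of $U$ that is at least $t$, minus $t$. Let $t\to\infty$ in $G$.

- If $m=\infty$, the overshoot tends to infinity in probability.
- If $m<\infty$ and $G=\mathbb R$, its law converges weakly to $m^{-1}\mathbb P(U>x)\,dx$ on $(0,\infty)$. The convergence is in norm if $U$ has a density.
- If $m<\infty$ and $G=c\mathbb Z$, its law converges in norm to the law with masses $cm^{-1}\mathbb P(U>x)$ at $x=0,c,2c,\dots$.

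In the last two cases, call the limit the *stationary overshoot law*.

**Lemma 9.** *Let a matching $B$ contain pairs $u$ and $v$ of probability laws on $(0,\infty)$ and $(-\infty,0)$ respectively. Assume that $v_i$ is carried by the closed group $G_i$ generated by $\operatorname{supp}u_i$, and that $u_1$ has finite mean. Then $u_2$ has finite mean, and some matching contains $B$ and the pair $w$ of stationary overshoot laws of $u_1,u_2$.*

*Proof.* The series
$$w^{(n)}=\sum_{k\ge0}(P_0+P_+)\big(u\,P_-(u^kv^n)\big)$$
has nonnegative terms and total mass $1$, so it converges in $B$. Its $i$-th coordinate is the overshoot law for $u_i$ at an independent level with law $\check v_i^{\,n}$. This level lies in $G_i$ and tends to infinity in probability. Hence
$$I\big(P_-(w_1^{(n)}v_1)\big)\longrightarrow I\big(P_-(w_1v_1)\big)>0.$$
If $u_2$ had infinite mean, the same quantity in the second coordinate would tend to $0$. This is impossible in a matching. Now apply Lemma 6. ∎

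*Proof of Theorem 1.* The law $\mu_2$ is two-sided because $\mu_1$ is. By reflection, assume that $\mathbb EX^+<\infty$ under $\mu_1$. In $B=B_\mu$, let $u,v$ be the pairs of probability laws obtained by normalising
$$P_+\sum_{n\ge1}2^{-n}\mu^n\qquad\text{and}\qquad P_-\sum_{n\ge1}2^{-n}\mu^n. \tag{2}$$
The normalising constants are the same in both coordinates. The law $u_1$ has finite mean because $\mathbb ES_n^+\le n\,\mathbb EX^+$.

If $x,y\in\operatorname{supp}\mu_i$ and $y>0$, then $y$ and $x+ny$ belong to $\operatorname{supp}u_i$ for large $n$. So $u_i$ has unbounded support, and $G_i$ carries $\mu_i$ and $v_i$.

By Lemma 9 we may enlarge $B$ to contain $w$. We have $w_1(\{0\})=w_2(\{0\})$, and $w_i(\{0\})>0$ exactly when $G_i$ is discrete. Thus both groups equal $\mathbb R$, or both are discrete.

*Case 1: $G_1=G_2=\mathbb R$.* The pair $P_+(u\,P_-(wv))\in B$ is nonnegative and absolutely continuous. It is nonzero because $u_i$ has unbounded support. Its first moments are at most those of $u$.

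Let $u'$ be its normalisation. Dilate the two coordinates so that $u'_1$ and $u'_2$ have mean $1$. By Lemma 9 applied to $u'$ and $v$, we may assume that $B$ contains the pair
$$h_i(x)=u_i'((x,\infty))\,\mathbf 1_{x>0}.$$
Then $Dh=1-u'\in B$. Since $u'_i$ has a density, $\operatorname{Re}(1-\hat u_i'(s))>0$ for $s\ne0$. Proposition 8 shows that the dilated laws are equal.

*Case 2: both groups are discrete.* Dilate so that both equal $\mathbb Z$. Equality of the atoms $w_i(\{0\})$ shows that $u_1,u_2$ have the same mean $m$. The pair $h=mw\in B$ satisfies $(1-\delta_1)h=1-u$. For $0<\theta<1$ put
$$k=(1-\theta\delta_1)h=\theta(1-u)+(1-\theta)h\in B.$$
Write $z=e^{-s}$. For $z\neq1$,
$$\hat k_i=(1-\hat u_i)\Big(\theta+\frac{1-\theta}{1-z}\Big),$$
and both factors have positive real part. For $z=1$, $\hat k_i=(1-\theta)m>0$.

By Lemma 7, $B$ contains $hk^{-1}$, which equals $\sum_{j\ge0}\theta^j\delta_j$ in both coordinates. Therefore
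$$I\big(P_0(h_ik_i^{-1}P_-(\mu_i^n))\big)=\sum_{j\ge1}\theta^j\mu_i^n(\{-j\})$$
is independent of $i$, for all $\theta$ and $n$. Theorem K gives $\mu_1=\mu_2$. ∎

**Corollary 10.**

*(a) Under the hypothesis of Theorem 1, the sign law is invariant under exchanging $+$ and $-$ if and only if the step law is symmetric.*

*(b) A non-monotone Lévy process whose mean exists in $[-\infty,\infty]$ is determined in law, up to dilation, by the law of its signs at integer times.*

*(c) Consider infinite exchangeable sequences whose directing measure $\nu$ is almost surely two-sided, with $\int|x|\,d\nu=1$. The law of the signs of the partial sums determines the law of the sequence.*

*Proof.* (a) If the sign law is invariant, then $-X$ has the law of $cX$ for some $c>0$. So $X$ has the law of $c^2X$, which forces $c=1$. The converse is clear.

(b) Apply Theorem 1 to the law at time $1$.

(c) By Lemma 5, every monomial in the sign probabilities of $\nu$ is a fixed linear combination of them. The averaged sign law therefore determines all joint moments of these bounded variables, hence their joint law. By Theorem 1, the Borel map sending $\nu$ to its sign probabilities is injective on the given class. It has a Borel inverse by the Lusin–Souslin theorem. ∎

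## 4. Proof of Theorem 2

Let $\mu$ be a pair of two-sided densities with the same sign law. Put $B=B_\mu\subset W^2$ and
$$\mathcal D=\{a\in B\cap(L^1)^2:\ Da\in B\}.$$
By (1), $\mathcal D$ is an ideal of $B$ and is stable under $P_\pm$. The following lemma replaces the renewal theorem. It needs no assumption on the tails.

**Lemma 11.** *After a dilation of the second coordinate, $\mathcal D$ contains a pair $\psi$ of nonzero nonnegative functions carried by $(0,\infty)$.*

*Proof.* Take $u,v$ as in (2).

*Step 1: positivity.* The densities $u_i,v_i$ are positive almost everywhere on their half-lines. Indeed, let $g=\min(f_i,1)$. Then $g^n$ is continuous for $n\ge2$, so $\bigcup_{n\ge2}\{g^n>0\}$ is an open additive semigroup. It contains numbers of both signs, so it is all of $\mathbb R$.

*Step 2: compactness.* Fix a coordinate and drop its index. On functions on $(0,\infty)$, extended by zero, define
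$$Ka=P_+\big(u\,P_-(va)\big).$$
Then $K=H_uH_{\check v}$, where $H_ga(x)=\int_0^\infty g(x+y)a(y)\,dy$. Consider three Banach spaces:

- $E_0=L^1(0,\infty)$;
- $E_1$, the absolutely continuous functions on $[0,\infty)$ that vanish at infinity and have $F'\in L^1$, with norm $\|F'\|_1$;
- $E=E_0\cap E_1$, which is dense in both.

The identity $(H_gF)'=-F(0)g-H_gF'$ shows that $H_g$ has norm at most $2\|g\|_1$ on each space. For $g(x)=e^{-\lambda x}$ it has rank one, and these functions span a dense subspace of $L^1(0,\infty)$. Hence $K$ is compact on all three spaces.

*Step 3: the Perron eigenvector.* On $E_0$, $K$ is a compact integral operator with a strictly positive kernel. By Jentzsch's theorem [S, §§V.5–V.6], its spectral radius $r$ is positive and is an algebraically simple eigenvalue. The rest of the spectrum has smaller modulus, and the eigenfunction $\phi$ and the eigenfunctional are strictly positive. So
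$$r^{-n}K^na\longrightarrow c(a)\phi\quad\text{in }E_0,\qquad c(a)>0\ \text{ for } 0\ne a\ge0. \tag{3}$$

The resolvents of $K$ on the three complexified spaces agree on $E$ wherever all three exist. So do the Riesz projections at any nonzero point. These projections have finite rank and $E$ is dense, so their ranges coincide. Thus the nonzero spectrum and the generalised eigenspaces are the same on all three spaces.

In particular $\phi\in E$, and $r^{-n}K^nF$ converges in $E_1$ to a multiple of $\phi$ for every $F\in E_1$. If $0\neq F\ge0$, the multiple is positive. To see this, choose a nonzero $F_0\in E$ with $0\le F_0\le F$, and use (3) and the positivity of $K$.

*Step 4: comparing the coordinates.* The masses of $K_i^nu_i$ agree for all $n$, so (3) gives $r_1=r_2=r$. Therefore
$$\psi=\lim_n r^{-n}K^nu\in B.$$
Let $F_i(x)=u_i((x,\infty))\mathbf 1_{x>0}$. This function belongs to $E_1$ even when it is not integrable, and $DF=1-u\in B$. By (1),
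$$D(KF)=Q_+\big(u\,Q_-(v\,DF)\big).$$
By induction, $D(K^nF)\in B$ for all $n$. The map $D:E_1\to W$ is continuous, so
$$(c_1D\psi_1,\ c_2D\psi_2)\in B$$
for some $c_1,c_2>0$.

The push-forward $T_c$ under $x\mapsto cx$ satisfies $T_cD=c\,DT_c$. After dilating the second coordinate by $c_1/c_2$, we obtain $D\psi\in B$. ∎

The hypotheses of Theorem 2 are preserved by this dilation. In each case we now construct a pair $h$ for Proposition 8.

*Proof of (a).* Both densities are even, so $B$ and $\mathcal D$ are stable under reflection. Put $g=\psi\check\psi$. Both $g$ and $Dg=(D\psi)\check\psi$ belong to $\mathcal D$. Hence so do $a=P_+g$ and $b=P_+Dg$. By (1),
$$s\,\hat a_i(s)-\hat b_i(s)=g_i(0)=\|\psi_i\|_2^2>0.$$
So $\hat a_i$ and $\hat b_i$ have no common zero.

The pair $G=a\check a+b\check b\in\mathcal D$ consists of even continuous functions with $G_i(0)>0$, and
$$\hat G_i=|\hat a_i|^2+|\hat b_i|^2>0$$
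everywhere. Take $h=P_+G\in\mathcal D$. Then $2\operatorname{Re}\hat h_i=\hat G_i>0$ and $Dh_i(\{0\})=G_i(0)>0$. Proposition 8 applies. ∎

*Proof of (b).* Put $p=P_+\mu$ and $g=P_-(v\psi)\in\mathcal D$. For a large integer $N$, take
$$h=P_+(p\,v^Ng)\in\mathcal D.$$
This pair is nonnegative and nonzero. Fix a coordinate and drop its index. By (1), $Dh=I(\rho)-\rho$, where $\rho=-P_+(p\,v^NDg)$. So for $s=\mathrm i\xi$,
$$\operatorname{Re}\big(s\hat h(s)\big)=\int(1-\cos\xi x)\,\rho(dx). \tag{4}$$

Increase $A$ if necessary, so that $A>0$ and $p$ is bounded on $(A,\infty)$. Write $p=p'+p''$, where $p'\in L^1$ is carried by $[0,A]$, and $p''(x)=\tau((x,\infty))\mathbf 1_{x>0}$ for a finite positive measure $\tau$ on $(A,\infty)$. Since $Dp''=I(\tau)-\tau$,
$$\rho=-P_+(p'v^NDg)+P_+(\tau v^Ng).$$

The first term is carried by $[0,A]$ and has norm at most $\|p'\|\,\|Dg\|\,v^N([-A,0])$. For every $t>0$,
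$$v^N([-A,0])\le e^{tA}\Big(\int e^{tx}v(dx)\Big)^N,$$
and the integral tends to $0$ as $t\to\infty$. So for every $\eta>0$, the first term contributes $O(\eta^N)\min(1,\xi^2)$ to (4), uniformly in $\xi$.

For the second term, choose $L>A$ such that the restrictions $v_L,g_L$ of $v,g$ to $[-L,0]$ are nonzero. Let $\tau_N$ be the restriction of $\tau$ to $((N+1)L,\infty)$. Then
$$P_+(\tau v^Ng)\ge\tau_Nv_L^Ng_L,\qquad I(\tau_N)\ge e^{-C(N+1)L}.$$
Since $g_L$ is a nonzero nonnegative density, $I(g_L)-|\hat g_L(\mathrm i\xi)|\ge c\min(1,\xi^2)$ for some $c>0$. The second term therefore contributes at least
$$c\,e^{-C(N+1)L}\,I(v_L)^N\min(1,\xi^2).$$

For large $N$ this dominates the first contribution in both coordinates. So (4) is at least $c_N\min(1,\xi^2)$ with $c_N>0$. Letting $\xi\to\infty$ gives $Dh(\{0\})>0$. Proposition 8 applies. ∎

## 5. Proof of Theorem 3

Centred walks are recurrent, by the Chung–Fuchs theorem. In the lattice case, the walk starts afresh at each of its infinitely many zeros. The frequency with which a given word follows a zero converges almost surely to its probability under the sign law. So (a) follows from Theorem 1.

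For (b), a trajectory gives access to stationary statistics. We repeat the matching argument for these, with $Q_\alpha$ in place of $P_\alpha$.

**Step 1: pattern frequencies.** Normalise so that $\mathbb EX^+=\mathbb EX^-=1$. For a nonconstant word $\varepsilon_0\cdots\varepsilon_n$ in $\{+,-\}$, put
$$d(\varepsilon_0\cdots\varepsilon_n)=\int_{\mathbb R}\mathbb P\big(\operatorname{sgn}(x+S_k)=\varepsilon_k\text{ for }0\le k\le n\big)\,dx.$$
We have $d(-+)=d(+-)=1$, and all these numbers are at most $1$ by stationarity.

For a recurrent walk with a density, started under Lebesgue measure, the shift is conservative and ergodic (see [MV]). By Hopf's ratio ergodic theorem, the number of occurrences of $\varepsilon$, divided by the number of occurrences of $-+$, tends almost surely to $d(\varepsilon)$. This holds for almost every starting point. It also holds from $0$, because $S_1$ has a density.

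It remains to show that two normalised centred densities $\mu_1,\mu_2$ with the same $d$ and the same $\mathbb P(X>0)$ are equal.

**Step 2: an algebra of pairs.** Let $M_*$ be the Banach algebra of measures with finite norm $\int(1+x^-)\,|a|(dx)$. On it, $\ell(a)=\int x^-a(dx)$ is continuous.

Define $\mu[\varepsilon]$ using the projections $Q_\alpha$, and let $\widetilde B$ be their closed span in $M_*^2$. By Lemma 5, this is a unital algebra that contains $\mu$ and is stable under $Q_\pm$. Words containing the letter $0$ add nothing to the span.

Let $F_{\varepsilon_0\cdots\varepsilon_n}$ be the density of the final position, under the Lebesgue start, on the event defining $d(\varepsilon_0\cdots\varepsilon_n)$. Then
$$F_{-+}(x)=\mathbb P(X>x)\mathbf 1_{x>0},\qquad F_{+-}(x)=\mathbb P(X<x)\mathbf 1_{x<0},$$
and $F_{\varepsilon\alpha}=P_\alpha(\mu F_\varepsilon)$. For $\varepsilon_0=-\varepsilon_1$, induction using (1) gives
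$$DF_{\varepsilon_0\cdots\varepsilon_n}=\varepsilon_0\,\mu[\varepsilon_1\cdots\varepsilon_n].$$
Since $\ell(DF)=\int_{-\infty}^0F$, we get
$$\ell(\mu[\varepsilon_1\cdots\varepsilon_n])=\varepsilon_0\,d(\varepsilon_0\cdots\varepsilon_n)\,\mathbf 1_{\varepsilon_n=-}. \tag{5}$$
Hence $\ell(a_1)=\ell(a_2)$ for all $a\in\widetilde B$.

**Step 3: overshoots.** Now let $u=1+Q_+\mu$ and $v=1+Q_-\mu$. These are the laws of $X^+$ and $-X^-$. Put
$$w^{(n)}=\sum_{k\ge0}P_+\big(uP_-(u^kv^n)\big),\qquad N_i^{(n)}=\sum_{k\ge0}I\big(P_-(u_i^kv_i^n)\big).$$
The numbers $N_i^{(n)}$ are finite, because renewal functions grow at most linearly and $v_i$ has finite mean. The series $\sum_kQ_+(uQ_-(u^kv^n))$ therefore converges in $\widetilde B$. Its coordinates are
$$w_i^{(n)}-I(w_i^{(n)})+N_i^{(n)}(1-u_i).$$
Zero steps do not affect overshoots. By the renewal theorem, $w_i^{(n)}$ converges in norm to the probability density $w_i$ with $Dw_i=1-u_i$.

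Put $b_n=N_2^{(n)}-N_1^{(n)}$. It follows that the distance from $\big(w_1,\ w_2+b_n(1-u_2)\big)$ to $\widetilde B$ tends to $0$.

If $(b_n)$ were unbounded, $\widetilde B$ would contain $(0,1-u_2)$. Multiplying by $v$ would give $\ell((1-u_2)v_2)=0$. But this number is $\mathbb E\min(X_1^+,X_2^-)>0$, computed under $\mu_2$.

So a subsequence of $(b_n)$ converges. After subtracting a multiple of $1-u$ and exchanging the coordinates if necessary, we obtain
$$h=\big(w_1,\ w_2+b(1-u_2)\big)\in\widetilde B\qquad\text{for some }b\ge0.$$

**Step 4: Laplace transforms.** For $\lambda>0$, put $\lambda_1=\lambda$, $\lambda_2=\lambda/(1+\lambda b)$ and $k=1-u+\lambda h$. For $s\neq0$,
$$\hat k_i(s)=(1-\hat u_i(s))\Big(\frac{\lambda}{\lambda_i}+\frac\lambda s\Big).$$
Both factors have positive real part, and the limits at $0$ and at infinity are positive. The norms of $M$ and $M_*$ agree on measures carried by $[0,\infty)$. So Lemma 7 shows that $\widetilde B$ contains $(1-u)k^{-1}$, whose coordinates are $(\lambda_i/\lambda)(1-e_{\lambda_i})$.

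A direct calculation gives
$$\ell\big((1-e_\lambda)a\big)=\lambda^{-1}\int(1-e^{-\lambda x^-})\,a(dx).$$
Applying $\ell$ to $(1-u)k^{-1}\mu^n$ yields
$$\int e^{-\lambda x^-}\mu_1^n(dx)=\int e^{-\lambda x^-/(1+\lambda b)}\mu_2^n(dx). \tag{6}$$

Suppose that $b>0$. Taking $n=1$ and $\lambda\to\infty$ gives
$$\mu_1((0,\infty))=\int e^{-x^-/b}\mu_2(dx)>\mu_2((0,\infty)),$$
contrary to the hypothesis. So $b=0$, and (6) with Theorem K gives $\mu_1=\mu_2$.

**Step 5: the extra number is needed.** For $|\theta|<1$, put
$$\alpha=\frac{1-e_{1/(1+\theta)}}{1+\theta},\qquad \beta=\frac{1-\check e_{1/(1-\theta)}}{1-\theta},\qquad \nu_\theta=1-\frac{1-\theta^2}{2}(\alpha+\beta).$$
Then $\nu_\theta$ is a centred two-sided exponential density, with $\mathbb P(X>0)=(1-\theta)/2$ and $\mathbb EX^+=(1-\theta^2)/2$.

Taking transforms shows that $2\alpha\beta=\alpha+\beta$. So the algebra generated by $\alpha,\beta$ is spanned by $1$, the powers $\alpha^j\in Q_+M$, and the powers $\beta^j\in Q_-M$. The functional $\ell$ vanishes on all of these except $\beta$, where it equals $-1$.

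By (5) and the relation $d(\varepsilon)=d(\varepsilon+)+d(\varepsilon-)$, the values of $d$ on words beginning with a sign change depend only on $\theta^2$.

Here $F_{-+}$ and $F_{+-}$ are proportional to $P_+\nu_\theta$ and $P_-\nu_\theta$. Thus, conditionally on the first sign, $\nu_\theta$ and $\nu_{-\theta}$ give the same law of the sign sequence. Their sign laws are mutually absolutely continuous, although for $\theta\neq0$ the two densities are not dilates. ∎

## 6. Proof of Theorem 4

Put $\sigma(t)=1+\sum_{n\ge1}t^n\mathbf S_n$. We use three facts from [G]:

- $\sigma(t)$ is grouplike;
- the coefficients of $\log\sigma(t)$ generate the Lie algebra of primitive elements;
- Lie idempotents of descent algebras correspond to primitive elements.

We use lacunary laws, for which the largest step decides the sign of a sum. This is a familiar device; see for instance [BF].

Fix $R=2N+1$ and real numbers $t_1,\dots,t_{2m}$, and put $t_0=0$ and $t_{2m+1}=1$. Let $f$ spread mass $t_l-t_{l-1}$ uniformly over the interval $(-1)^l[R^l,2R^l]$, for $1\le l\le2m+1$. Call $l$ the *level* of this interval. A sum of at most $N$ steps is positive exactly when the highest level present is even.

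To compute $p_J(f)$, read the steps in blocks of lengths $j_1,\dots,j_r$, and record the highest level seen at the end of each block. All recorded levels must be even. A block of length $j$ that raises the record to $l$ has weight $t_l^j-t_{l-1}^j$. A block that leaves it at $l$ has weight $t_l^j$.

So an even level $l$ contributes to $\Gamma(f)$ the factor
$$1-\big(\sigma(t_l)-\sigma(t_{l-1})\big)\sum_{q\ge0}\big(1-\sigma(t_l)\big)^q=\sigma(t_{l-1})\,\sigma(t_l)^{-1}.$$
The levels occur in increasing order. Hence, in $\mathcal G_N$,
$$\Gamma(f)=\sigma(t_1)\sigma(t_2)^{-1}\cdots\sigma(t_{2m-1})\sigma(t_{2m})^{-1}. \tag{7}$$

As $m$ and the $t_l$ vary, these products form a path-connected subgroup $H$. It contains every $\sigma(t)$, since $\sigma(0)=1$. By Yamabe's theorem [Y], a path-connected subgroup of a Lie group is an analytic subgroup.

The group $\mathcal G_N$ is simply connected and nilpotent, so $H=\exp\mathfrak h$ for a Lie subalgebra $\mathfrak h$. This subalgebra contains $\log\sigma(t)$ for every $t$, hence all its coefficients. Thus $H=\mathcal G_N$, which proves surjectivity.

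So $\mathcal G_N$ is covered by the images of the countably many polynomial maps (7). By Sard's theorem, one of them has surjective differential somewhere, and hence on a dense open set. That set meets the simplex $0<t_1<\dots<t_{2m}<1$, where $f\ge0$. The image of the probability densities therefore has nonempty interior.

For (a), the quasi-shuffle relations express every $p_J$ as a polynomial in those indexed by Lyndon compositions. The latter, in degrees at most $N$, are global coordinates on $\mathcal G_N$ [MR]. A polynomial in these coordinates that vanishes on an open set is zero.

For (b), if $\pi$ is primitive and homogeneous of degree $N$, then $1+\pi\in\mathcal G_N$, so it is a value of $\Gamma$. ∎

## 7. Two examples and the remaining case

The Laplace density is $(a+b)/2$, with $a=e_1$ and $b=\check e_1$. All its sign probabilities follow from three facts: $a$ and $b$ live on opposite half-lines, each has mass $1$, and
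$$2ab=a+b. \tag{8}$$

**Zeros must be recorded in Theorem 1.** Relation (8) also holds for $a=\sum_{j\ge0}2^{-j-1}\delta_j$ and $b=\delta_{-1}$. So the Laplace walk and the lattice walk with $\mathbb P(X=j)=2^{-j-2}$, $j\ge-1$, give the same law to $(\mathbf 1_{S_n\ge0})_{n\ge1}$.

**Positivity is essential.** Let $\varphi(s)=s+s/(1+s^2)$, whose real part has the sign of $\operatorname{Re}s$. The rational functions $1/(1+\varphi)$ and $1/(1-\varphi)$ are the transforms of real functions $a,b\in L^1\cap L^\infty$. These live on opposite half-lines, have mass $1$, and satisfy (8). The even signed function $(a+b)/2$ therefore has the same sign integrals as the Laplace density. It is not a dilate of that density, since its transform vanishes at $s=\pm\mathrm i$. So uniqueness fails for signed functions, which are allowed in [MNT] and for which Kwaśnicki's theorem still holds.

**What is not proved.** I do not know whether Theorem 1 holds for every two-sided law. In a counterexample, both laws would have $\mathbb EX^+=\mathbb EX^-=\infty$, and the pair would fall outside Theorem 2. For densities, Lemma 11 still applies. What is missing is an element of $\mathcal D$ that satisfies the hypotheses of Proposition 8.

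## References

[A] S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.

[B] G. Baxter, An analytic problem whose solution follows from a simple algebraic identity, *Pacific J. Math.* 10 (1960), 731–742.

[BF] P. C. Bellec, T. Fritz, On maximizing the probability of a linear inequality between iid random variables, arXiv:2412.15179.

[CD] L. Chaumont, R. Doney, On distributions determined by their upward, space-time Wiener–Hopf factor, *J. Theoret. Probab.* 33 (2020), 1011–1033.

[EM] J. Écalle, F. Menous, Well-behaved convolution averages and the non-accumulation theorem for limit-cycles, in *The Stokes Phenomenon and Hilbert's 16th Problem*, World Scientific, 1996.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[G] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, J.-Y. Thibon, Noncommutative symmetric functions, *Adv. Math.* 112 (1995), 218–348.

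[K] M. Kwaśnicki, Random walks are determined by their trace on the positive half-line, *Ann. H. Lebesgue* 3 (2020), 1389–1397.

[L] M. Larsen, Can one hear the shape of a random walk?, arXiv:2412.19762.

[MNT] F. Menous, J.-C. Novelli, J.-Y. Thibon, Mould calculus, polyhedral cones, and characters of combinatorial Hopf algebras, arXiv:1109.1634.

[MR] C. Malvenuto, C. Reutenauer, Duality between quasi-symmetric functions and the Solomon descent algebra, *J. Algebra* 177 (1995), 967–982.

[MV] A. Mijatović, V. Vysotsky, Stationary entrance Markov chains, inducing, and level-crossings of random walks, arXiv:1808.05010.

[S] H. H. Schaefer, *Banach Lattices and Positive Operators*, Springer, 1974.

[SA] E. Sparre Andersen, On the fluctuations of sums of random variables I, II, *Math. Scand.* 1 (1953), 263–285; 2 (1954), 195–223.

[Y] H. Yamabe, On an arcwise connected subgroup of a Lie group, *Osaka Math. J.* 2 (1950), 13–14.
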